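\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\FR}{\mathfrak R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\va}{\mathsf a}
\newcommand{\vg}{\mathsf g}
\newcommand{\vh}{\mathsf h}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\par\noindent\textbf{Proof}. }{\qed\par\medskip}

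\title{Rosenbrock's Theorem without Coprimeness\\ over Elementary Divisor Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a system matrix with state block $A$ and transfer matrix $G$. When $P$ is irreducible, Rosenbrock's theorem describes how the Smith forms of $A$ and $P$ are tied to the Smith-McMillan form of $G$. We remove the irreducibility assumption and determine all the triples of forms that occur. The result holds over every elementary divisor domain, for all sizes and ranks, and for system matrices with entries in the ring or in its field of fractions. The answer is a finite list of divisibility relations, generated by a recursion of Horn type. If they hold, then $P$ can be found with $A$ and $G$ prescribed exactly. We also extract a sublist that is still sufficient and from which no relation can be dropped. Rosenbrock's theorem is the extreme case in which $\det A$ is as small as possible.
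\end{abstract}

\section{Introduction}

A system matrix is a block matrix $P=\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}$ with $A$ nonsingular, and its transfer matrix is the Schur complement $G=D-CA^{-1}B$. It is irreducible if $A,B$ are left coprime and $A,C$ are right coprime. Rosenbrock \cite[Chapter 3, Theorem 4.1]{Ros} proved that, for an irreducible polynomial system matrix, the nontrivial invariant factors of $A$ and of $P$ are, respectively, the nontrivial denominators and numerators of the Smith-McMillan form of $G$. Coppel \cite{Cop} extended this to principal ideal domains, and Dopico, Noferini and Zaballa \cite[Theorem 3.5]{DNZ} to all elementary divisor domains (EDDs).

Without irreducibility the forms no longer determine one another, and the question becomes which triples of forms are possible. The closest results that we know are those of \cite[Section 4]{DNZ}. They show that the denominators and numerators of $G$ divide suitable invariant factors of $A$ and $P$, and they compare the products of the quotients. Since $A$ is a submatrix of $P$, the interlacing relations of S\'a \cite{Sa} and Thompson \cite{Tho} also apply. These conditions are necessary, but even together they are not sufficient (Example \ref{ex.22}). System matrices over the field of fractions are treated in \cite[Section 6]{DNZ}, after a rescaling of the blocks and under coprimeness assumptions and a condition on $D$.

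The main contribution of this paper is a complete answer, Theorem \ref{thm.main}. Let $A$ be $n\times n$, let $G$ be $p\times m$ of rank $r$, and put $d=p+m-2r$. Write $\alpha_j$, $\gamma_k$ and $\pi_i$ for the invariant fractions of $A$, $G$ and $P$, each list ordered by divisibility. We define a finite set $\cT(n,r)$ of triples $(\cJ,\cK,\cI)$ of index sets, which does not depend on the ring. We then prove that three such lists come from a system matrix if and only if, for every triple in $\cT(n,r)$,
\[
\prod_{i\notin\cI}\pi_i\ \Big|\ \prod_{j\notin\cJ}\alpha_j\prod_{k\notin\cK}\gamma_k
\qquad\text{and, when }\cJ\subseteq\{d+1,\dots,n\},\qquad
\prod_{j\in\cJ}\alpha_{j-d}\prod_{k\in\cK}\gamma_k\ \Big|\ \prod_{i\in\cI}\pi_i .
\]
The ring is an arbitrary EDD, and nothing is assumed about coprimeness, rank or integrality. Rosenbrock's theorem follows (Corollary \ref{cor.ros}). So does a description of the possible invariant zeros of all state-space realizations, minimal or not, of a proper rational matrix (Corollary \ref{cor.state}).

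A second contribution is to make the answer optimal. We single out the \emph{essential} relations, and prove that they imply all the others and that none of them can be omitted. For the invariant factors of a product of two matrices over a principal ideal domain, the analogous results are the solution of Horn's problem by Klyachko and by Knutson and Tao, surveyed in \cite{Ful}, and the minimality theorem of Knutson, Tao and Woodward \cite{KTW}.

The proof has three parts. A factorization of $P$ splits the problem into independent problems on products and block triangular matrices. The resulting sum of products of Littlewood-Richardson coefficients is identified with the dimension of a space of semi-invariants of a quiver, to which we apply theorems of Derksen and Weyman \cite{DW00,DW11}. Here we follow the method of those papers and of Chindris \cite{Chi}, with a different quiver; Horn recursions for general quivers are studied in \cite{BVW}. Finally, we pass from integer exponents to an arbitrary EDD, where prime factorizations need not exist. This step uses Shen's argument from the theory of dimension groups \cite{EHS} and a variant of Appleby's matrix realizations of tableaux \cite{App}. Divisibility relations for products over EDDs were studied earlier in \cite{CQ}.

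Section \ref{sec.back} fixes notation and states the results that we quote. Section \ref{sec.fact} contains the factorization, and Section \ref{sec.ineq} solves the problem for exponents. The main theorem is proved in Section \ref{sec.main}, and its consequences in Section \ref{sec.cor}. Section \ref{sec.concl} concludes. Two auxiliary results are proved in the appendices.

\section{Background material}\label{sec.back}

\subsection{Matrices}
Throughout, $\FR$ is an EDD that is not a field and $\F$ is its field of fractions. Thus $\FR$ is a B\'ezout domain, so it has greatest common divisors and is integrally closed. For nonzero $x,y\in\F$ we write $x\mid y$ if $y/x\in\FR$, and $x\doteq y$ if $y/x$ is a unit of $\FR$. A \emph{chain} is a finite sequence $x_1\mid x_2\mid\cdots\mid x_k$ of nonzero elements of $\F$, each considered up to a unit.

Every matrix $X$ over $\F$ is unimodularly equivalent to its Smith-McMillan form $\diag(x_1,\dots,x_k)\oplus0$ for a unique chain $\inv X=(x_1,\dots,x_k)$, its chain of invariant fractions \cite[Section 2]{DNZ}. A nonzero $X$ has entries in $\FR$ exactly when $x_1\in\FR$. The $x_i$ are then its invariant factors, and those that are not units are called nontrivial.

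For nonsingular $X\in\FR^{k\times k}$ put $\coker X=\FR^k/X\FR^k\cong\bigoplus_i\FR/x_i\FR$. Given $k$, this module determines $\inv X$ through its Fitting ideals. If $Y\in\FR^{k\times k}$ is also nonsingular, there is an exact sequence
\begin{equation}\label{eq.exact}
0\to\coker Y\to\coker XY\to\coker X\to0 .
\end{equation}
Matrices $E\in\FR^{n\times n}$ and $E'\in\FR^{s\times n}$ are right coprime if and only if $\begin{bsmallmatrix}E\\E'\end{bsmallmatrix}$ has a left inverse over $\FR$. This holds if and only if it consists of the first $n$ columns of a unimodular matrix \cite[Proposition 2.1]{DNZ}. Left coprimeness is the transposed notion.

Fix integers $n,p,m\ge1$ and $0\le r\le\min(p,m)$, and put $d=p+m-2r$. We consider system matrices
\begin{equation}\label{eq.P}
P=\begin{bmatrix}A&B\\C&D\end{bmatrix}\in\F^{(n+p)\times(n+m)},\qquad A\in\F^{n\times n},\quad\det A\neq0,\qquad G=D-CA^{-1}B,
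\end{equation}
with $\rank G=r$, so that $\rank P=n+r$. A triple $(\alpha,\gamma,\pi)$ of chains of lengths $n,r,n+r$ is \emph{attainable} if it equals $(\inv A,\inv G,\inv P)$ for such a $P$. Multiplying $P$ by a nonzero scalar multiplies the three chains by that scalar, so attainability is invariant under a common scaling.

\subsection{Littlewood-Richardson coefficients}
To match the order of chains, we write integer sequences in \emph{nondecreasing} order. For such a sequence $a$, we denote by $|a|$ the sum of its terms and by $a_\cJ$ the subsequence indexed by a set $\cJ$. For $e\in\Z$, the sequence $a+e$ and the set $\cJ+e$ are obtained by adding $e$ to every element. We put $[n]=\{1,\dots,n\}$. A partition is a nonnegative nondecreasing sequence, to which leading zeros may be added freely; its parts are its nonzero terms.

If $V$ is a complex vector space of dimension $k$ and $a\in\Z^k$ is nondecreasing, $S_aV$ is the irreducible rational $\GL(V)$-module with highest weight $(a_k,\dots,a_1)$. Thus $S_{a+1}V=S_aV\otimes\det V$. A partition with more than $k$ parts gives the zero module. We use the standard decompositions \cite[Chapter I]{Mac}
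\begin{equation}\label{eq.rules}
\begin{gathered}
S_xV\otimes S_yV=\bigoplus_z (S_zV)^{\oplus c^z_{xy}},\qquad
S_z(V\oplus W)=\bigoplus_{x,y}(S_xV\otimes S_yW)^{\oplus c^z_{xy}},\\
\Sym(V\otimes W)=\bigoplus_xS_xV\otimes S_xW ,
\end{gathered}
\end{equation}
where $x,y,z$ are partitions and $c^z_{xy}$ is the Littlewood-Richardson coefficient. The last one is Cauchy's formula.

Over a discrete valuation ring with uniformizer $t$, the direct sum of the cyclic modules with annihilators $(t^{x_i})$ is said to have type $x$. The following result is due to Green and Klein; see \cite{Kle}, \cite[Chapter II]{Mac} and \cite{Ful}.

\begin{thm}\label{thm.klein}
If a module of type $z$ over a discrete valuation ring has a submodule of type $y$ with quotient of type $x$, then $c^z_{xy}>0$.
\end{thm}

\subsection{Quivers}
Let $Q$ be a finite quiver without oriented cycles. Its representations are taken over $\mathbb C$. The Euler form on dimension vectors is
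\[
\langle\beta,\beta'\rangle=\sum_x\beta(x)\beta'(x)-\sum_{x\to y}\beta(x)\beta'(y).
\]
A dimension vector $\beta$ is a \emph{Schur root} if some representation of dimension $\beta$ has endomorphism ring $\mathbb C$. This forces $\langle\beta,\beta\rangle\le1$. We write $\beta'\hookrightarrow\beta$ if every representation of dimension $\beta$ has a subrepresentation of dimension $\beta'$.

A \emph{weight} is an integer function $\sigma$ on the vertices, and $\sigma(\beta)=\sum_x\sigma(x)\beta(x)$. Choose spaces $V_x$ of dimensions $\beta(x)$. The space $\SI(\beta)_\sigma$ is the isotypic component of $\bigotimes_x(\det V_x)^{\sigma(x)}$ in the coordinate ring $\bigotimes_{x\to y}\Sym(V_x\otimes V_y^*)$. It vanishes unless $\sigma(\beta)=0$. Put
\[
\Sigma(\beta)=\{\sigma:\SI(\beta)_\sigma\ne0\},\qquad \beta'\circ\beta''=\dim\SI(\beta')_{-\langle\cdot,\beta''\rangle}.
\]
In the next theorem, item i) is \cite[Theorem 3]{DW00}. Item ii) combines \cite[Theorem 1]{DW00} with \cite[Theorem 3.3]{Sch}; see \cite[Section 2.3]{DW11}. Item iii) is \cite[Theorem 5.1 and Corollary 5.2]{DW11}.

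\begin{thm}\label{thm.DW}\leavevmode
\begin{description}
\item[\rm i)] $\Sigma(\beta)$ is the set of weights with $\sigma(\beta)=0$ and $\sigma(\beta')\le0$ for all $\beta'\hookrightarrow\beta$.
\item[\rm ii)] If $\beta'\circ\beta''>0$, then $\beta'\hookrightarrow\beta'+\beta''$.
\item[\rm iii)] Let $\beta$ be a Schur root. The real cone generated by $\Sigma(\beta)$ spans the hyperplane $\sigma(\beta)=0$. Its facets are exactly its intersections with the hyperplanes $\sigma(\beta')=0$ that come from decompositions $\beta=c'\beta'+c''\beta''$ of the following kind: $\beta',\beta''$ are Schur roots, $\beta'\circ\beta''=1$, $\langle\beta'',\beta'\rangle\le0$, and $c',c''$ are positive integers, with $c'=1$ if $\langle\beta',\beta'\rangle<0$ and $c''=1$ if $\langle\beta'',\beta''\rangle<0$.
\end{description}
\end{thm}

\section{A factorization of system matrices}\label{sec.fact}

Theorem \ref{thm.fact} below expresses attainability through conditions that can be met independently of one another. It rests on two lemmas. The ``only if'' part of the first one is contained in \cite[Theorem 3.3]{DNZ}.

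\begin{lem}\label{lem.corner}
Let $H\in\FR^{n\times n}$ and $H'\in\FR^{r\times r}$ be nonsingular. There is a unimodular $U$ of size $n+r$ with leading block $H$, whose inverse has trailing block $H'$, if and only if $H$ and $H'$ have the same nontrivial invariant factors.
\end{lem}
\begin{pf}
Given $U$, multiplication by $U^{-1}$ induces an isomorphism from $\FR^{n+r}/\big(U(\FR^n\oplus0)+(0\oplus\FR^r)\big)$ to $\FR^{n+r}/\big((\FR^n\oplus0)+U^{-1}(0\oplus\FR^r)\big)$. These modules are $\coker H$ and $\coker H'$.

Conversely, let $\Delta$ be the $k\times k$ diagonal matrix of the common nontrivial invariant factors. The matrices
\[
I_{n-k}\oplus\begin{bmatrix}\Delta&I_k\\-I_k&0\end{bmatrix}\oplus I_{r-k}\qquad\text{and}\qquad I_{n-k}\oplus\begin{bmatrix}0&-I_k\\I_k&\Delta\end{bmatrix}\oplus I_{r-k}
\]
are mutually inverse, and their relevant blocks are equivalent to $H$ and $H'$. Multiplying the first matrix on both sides by block diagonal unimodular matrices changes these two blocks by arbitrary and independent equivalences.
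\end{pf}

\begin{lem}\label{lem.coprime}
Every $X\in\F^{s\times n}$ equals $E'E^{-1}$ for some right coprime matrices $E,E'$ over $\FR$. A nonsingular $E\in\FR^{n\times n}$ is right coprime with some $E'\in\FR^{s\times n}$ if and only if it has at most $s$ nontrivial invariant factors.
\end{lem}
\begin{pf}
Write $\begin{bsmallmatrix}I_n\\X\end{bsmallmatrix}=U\begin{bsmallmatrix}\Delta\\0\end{bsmallmatrix}V$ with $U,V$ unimodular, and let $\begin{bsmallmatrix}E\\E'\end{bsmallmatrix}$ be the first $n$ columns of $U$. Then $\Delta V=E^{-1}$, which proves the first claim.

For the second, we may assume that $E$ is in Smith form, with $k$ nontrivial invariant factors. If $k\le s$, take for $E'$ the last $k$ rows of $I_n$ followed by zero rows. If $k>s$, reduce modulo a maximal ideal that contains the first nontrivial invariant factor. For any $E'$, the reduction of $\begin{bsmallmatrix}E\\E'\end{bsmallmatrix}$ has rank at most $n-k+s<n$, so there is no left inverse.
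\end{pf}

\begin{thm}\label{thm.fact}
A triple $(\alpha,\gamma,\pi)$ is attainable if and only if there are nonsingular matrices $L\in\F^{n\times n}$, $G_0\in\F^{r\times r}$, $E,F,H\in\FR^{n\times n}$, $H'\in\FR^{r\times r}$, and a matrix $Z\in\F^{r\times n}$, such that
\begin{description}
\item[\rm i)] $E$ has at most $p-r$, and $F$ at most $m-r$, nontrivial invariant factors;
\item[\rm ii)] $H$ and $H'$ have the same nontrivial invariant factors;
\item[\rm iii)] $\inv(ELHF)=\alpha$, $\ \inv G_0=\gamma$ and $\inv\begin{bmatrix}L&0\\Z&G_0H'\end{bmatrix}=\pi$.
\end{description}
\end{thm}
\begin{pf}
We first record two computations. Let $U,H,H'$ be as in Lemma \ref{lem.corner}, let $L,M$ be nonsingular, and put
\begin{equation}\label{eq.P0}
P_0=\begin{bmatrix}L&0\\Z&M\end{bmatrix}U,\qquad U=\begin{bmatrix}H&U_{12}\\U_{21}&U_{22}\end{bmatrix}.
\end{equation}
The leading block of $P_0$ is $LH$, and its Schur complement is $M(U_{22}-U_{21}H^{-1}U_{12})=M(H')^{-1}$.

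Next, let $P_0$ be any square matrix of size $n+r$ with nonsingular leading block $A_0$ and Schur complement $G_0$. Let $E$ and $E'\in\FR^{(p-r)\times n}$ be right coprime, let $F$ and $F'\in\FR^{n\times(m-r)}$ be left coprime, with $E,F$ nonsingular, and put
\begin{equation}\label{eq.PP0}
P=\begin{bmatrix}E&0\\0&I_r\\E'&0\end{bmatrix}P_0\begin{bmatrix}F&0&F'\\0&I_r&0\end{bmatrix}.
\end{equation}
Block multiplication shows that $P$ has leading block $EA_0F$ and Schur complement $G_0\oplus0$. The two outer factors can be completed to unimodular matrices, so $\inv P=\inv P_0$.

If i)--iii) hold, the two lemmas provide $U,E',F'$. Then \eqref{eq.P0} with $M=G_0H'$, followed by \eqref{eq.PP0}, attains $(\alpha,\gamma,\pi)$.

Conversely, let $P$ attain the triple. After unimodular operations on its last $p$ rows and last $m$ columns, we may assume that $G=G_0\oplus0$ with $G_0$ nonsingular. Write $CA^{-1}=\begin{bsmallmatrix}X_1\\X_2\end{bsmallmatrix}$ and $A^{-1}B=\begin{bmatrix}Y_1&Y_2\end{bmatrix}$, where $X_1$ has $r$ rows and $Y_1$ has $r$ columns. Lemma \ref{lem.coprime} and its transpose give coprime factorizations $X_2=E'E^{-1}$ and $Y_2=F^{-1}F'$, and show that $E,F$ satisfy i). Then \eqref{eq.PP0} holds with the nonsingular matrix
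\[
P_0=\begin{bmatrix}I_n&0\\X_1E&I_r\end{bmatrix}\begin{bmatrix}E^{-1}AF^{-1}&0\\0&G_0\end{bmatrix}\begin{bmatrix}I_n&FY_1\\0&I_r\end{bmatrix}.
\]
By the Smith-McMillan form, the first $n$ rows of $P_0$ can be written as $\begin{bmatrix}L&0\end{bmatrix}U$ with $U$ unimodular. Hence $P_0$ has the form \eqref{eq.P0}. The block $H$ is nonsingular because $LH=E^{-1}AF^{-1}$. So is $H'$, which is the inverse of the Schur complement of $H$ in $U$. The first computation gives $M=G_0H'$, and Lemma \ref{lem.corner} gives ii).
\end{pf}

\section{The problem for exponents}\label{sec.ineq}

Let $V,W$ be complex vector spaces of dimensions $n,r$. For nondecreasing $a\in\Z^n$, $g\in\Z^r$ and $h\in\Z^{n+r}$, let $N_d(a,g,h)$ be the multiplicity of $S_aV\otimes S_gW$ in the $\GL(V)\times\GL(W)$-module
\[
S_h(V\oplus W)\otimes\Sym(V\otimes W^*)\otimes\Sym(V^{\oplus d}).
\]
We use the same notation for other dimensions, zero included; they are always the lengths of $a$ and $g$. Tensoring with $\det(V\oplus W)$ gives
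\begin{equation}\label{eq.shift}
N_d(a+1,g+1,h+1)=N_d(a,g,h).
\end{equation}
The multiplicity of $S_gW$ in $S_\mu W\otimes(S_\nu W)^*$ equals that of $S_\mu W$ in $S_gW\otimes S_\nu W$. So, for nonnegative $a,g,h$, the rules \eqref{eq.rules} give
\begin{equation}\label{eq.N0}
N_0(a,g,h)=\sum_{\lambda,\mu,\nu}c^h_{\lambda\mu}\,c^a_{\lambda\nu}\,c^\mu_{g\nu},
\end{equation}
where $\lambda,\mu,\nu$ have at most $n$, $r$ and $\min(n,r)$ parts, respectively. Now apply Cauchy's formula to both factors of $\Sym(V^{\oplus d})=\Sym(V\otimes\mathbb C^{p-r})\otimes\Sym(V\otimes\mathbb C^{m-r})$. It follows that, for nonnegative $a,g,h$, we have $N_d(a,g,h)>0$ if and only if
\begin{equation}\label{eq.five}
c^h_{\lambda\mu}\;c^\mu_{g\nu}\;c^\kappa_{\lambda\nu}\;c^\rho_{\kappa\eta}\;c^a_{\xi\rho}>0
\end{equation}
for some $\lambda,\mu,\nu$ as above and some partitions $\kappa,\rho,\xi,\eta$ with at most $n$ parts, where $\xi$ has at most $p-r$ parts and $\eta$ has at most $m-r$ parts. The five factors correspond to the block triangular matrix and to the products $G_0H'$, $LH$, $(LH)F$ and $E(LHF)$ in Theorem \ref{thm.fact}.

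We now define the index sets of our relations. For $\cJ=\{j_1<\dots<j_u\}$ put $\cJ^\natural=(j_1-1,\dots,j_u-u)$.

\begin{defi}\label{def.T}
Let $\cJ\subseteq[n]$, $\cK\subseteq[r]$ and $\cI\subseteq[n+r]$ have cardinalities $u$, $v$ and $u+v$. Put
\[
w(\cJ,\cK,\cI)=N_0\big(\cJ^\natural+2(r-v),\ \cK^\natural+(n-u),\ \cI^\natural\big).
\]
The set of these triples with $w>0$ is denoted by $\cT(n,r)$. To each triple in $\cT(n,r)$ we attach an \emph{upper} inequality and, if $\cJ\subseteq\{d+1,\dots,n\}$, a \emph{lower} inequality:
\begin{align}
|h_{\cI^c}|&\le|a_{\cJ^c}|+|g_{\cK^c}|,\label{eq.up}\\
|a_{\cJ-d}|+|g_\cK|&\le|h_\cI|.\label{eq.low}
\end{align}
Complements are taken in $[n]$, $[r]$ and $[n+r]$. The condition on $\cJ$ always holds if $\cJ=\emptyset$.
\end{defi}

The empty triple and the full triple have $w=1$. For $d=0$ they give $|h|=|a|+|g|$, and under this equality \eqref{eq.up} and \eqref{eq.low} are equivalent.

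\begin{defi}\label{def.ess}
Call a pair $(u,v)$ of nonnegative integers \emph{simple} if $u+v=1$ or $uv>0$. An inequality is \emph{essential} if its triple has $w=1$ and one of the following holds:
\begin{description}
\item[\rm a)] $d=0$, it is an upper inequality, and both $(u,v)$ and $(n-u,r-v)$ are simple;
\item[\rm b)] $d>0$, it is an upper inequality, $(n-u,r-v)$ is simple, and $u>0$ or $v=0$;
\item[\rm c)] $d>0$, it is a lower inequality, and $(u,v)$ is simple.
\end{description}
\end{defi}

Theorem \ref{thm.cone} will show that these inequalities characterize $N_d>0$. For its proof, let $Q$ be the quiver with three arms
\[
\va_1\leftarrow\va_2\leftarrow\dots\leftarrow\va_n,\qquad
\vg_1\leftarrow\vg_2\leftarrow\dots\leftarrow\vg_r,\qquad
\vh_1\to\vh_2\to\dots\to\vh_{n+r},
\]
joined by the arrows $\va_1\to\vg_1$, $\va_1\to\vh_1$ and $\vg_1\to\vh_1$. If $d>0$, there is one more vertex $\omega$, with $d$ arrows $\va_1\to\omega$. If $r=0$, the second arm and its arrows are absent. This quiver has no oriented cycles.

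For any subsets $\cJ,\cK,\cI$ and any integer $0\le\epsilon\le\epsilon_0:=\min(d,1)$, let $\beta(\cJ,\cK,\cI,\epsilon)$ be the dimension vector with values
\[
\va_j\mapsto\#\{j'\in\cJ:j'\ge j\},\quad \vg_k\mapsto\#\{k'\in\cK:k'\ge k\},\quad \vh_i\mapsto\#\{i'\in\cI:i'\ge i\},\quad\omega\mapsto\epsilon .
\]
From now on $\beta=\beta([n],[r],[n+r],\epsilon_0)$. We describe a weight $\sigma$ by $\sigma(\omega)$ and the partial sums
\[
a_j=\sum_{j'\le j}\sigma(\va_{j'}),\qquad g_k=\sum_{k'\le k}\sigma(\vg_{k'}),\qquad h_i=-\sum_{i'\le i}\sigma(\vh_{i'}).
\]
With the convention $\sigma(\omega)=0$ when $d=0$, we have
\begin{equation}\label{eq.pair}
\sigma\big(\beta(\cJ,\cK,\cI,\epsilon)\big)=|a_\cJ|+|g_\cK|-|h_\cI|+\epsilon\,\sigma(\omega).
\end{equation}
Thus the weights with $\sigma(\beta)=0$ are identified with all integer triples $(a,g,h)$ if $d>0$, and with those satisfying $|h|=|a|+|g|$ if $d=0$.

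\begin{lem}\label{lem.dict}\leavevmode
\begin{description}
\item[\rm i)] $\Sigma(\beta)$ consists of the triples of nondecreasing sequences with $h_1\ge0$ and $N_d(a,g,h)>0$.
\item[\rm ii)] Let $\beta'=\beta(\cJ,\cK,\cI,\epsilon)$, where the sets have cardinalities $u,v,u+v$. Let $\beta''=\beta-\beta'$ and $\epsilon''=\epsilon_0-\epsilon$. Then
\[
\beta'\circ\beta''=N_0\big(\cJ^\natural+2(r-v)+d\epsilon'',\ \cK^\natural+(n-u),\ \cI^\natural\big).
\]
\end{description}
\end{lem}
\begin{pf}
We first compute $\SI(\beta')_\sigma$ when $a,g,h$ are nondecreasing. Let $V_j$ be the space at $\va_j$, and let $V=V_1$, $W$, $U$, $V_\omega$ be the spaces at $\va_1,\vg_1,\vh_1,\omega$.

By Cauchy's formula, the arrow $\va_j\to\va_{j-1}$ contributes $\bigoplus S_{x^j}V_j\otimes(S_{x^j}V_{j-1})^*$, summed over partitions $x^j$. Put $x^{n+1}=0$. For $j\ge2$, the module $S_{x^j}V_j\otimes(S_{x^{j+1}}V_j)^*$ contains $(\det V_j)^{\sigma(\va_j)}$ exactly when $x^j=x^{j+1}+\sigma(\va_j)$ as sequences of length $\dim V_j$, and then it contains it once. Since $\sigma(\va_j)\ge0$, this determines all the $x^j$, and $x^2=a_\cJ-a_1$. So the first arm contributes $(S_{a_\cJ-a_1}V)^*$. In the same way, the other arms contribute $(S_{g_\cK-g_1}W)^*$ and $S_{h_\cI-h_1}U$.

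The values of $\sigma$ at $\va_1,\vg_1,\vh_1$ are $a_1,g_1,-h_1$. Hence $\dim\SI(\beta')_\sigma$ is the multiplicity of $S_{a_\cJ}V\otimes S_{g_\cK}W\otimes(S_{h_\cI}U)^*\otimes(\det V_\omega)^{\sigma(\omega)}$ in
\[
\Sym\big((V\oplus W)\otimes U^*\big)\otimes\Sym(V\otimes W^*)\otimes\Sym(V^{\oplus d}\otimes V_\omega^*).
\]
It is zero if $h_\cI$ has a negative term. Otherwise it is the multiplicity of $S_{a_\cJ}V\otimes S_{g_\cK}W$ in
\begin{equation}\label{eq.mult}
S_{h_\cI}(V\oplus W)\otimes\Sym(V\otimes W^*)\otimes\Sym^e(V^{\oplus d}),\qquad e=-\epsilon\,\sigma(\omega),
\end{equation}
where $\Sym^e=0$ for $e<0$.

i) Take $\beta'=\beta$. The dimensions decrease strictly along the arms. So, for an arbitrary weight, the equation $x^j=x^{j+1}+\sigma(\va_j)$ says that $\sigma(\va_j)$ is the first term of $x^j$, which is nonnegative. The other arms are similar. Hence every weight in $\Sigma(\beta)$ has nondecreasing $a,g,h$. Moreover, $\sigma(\beta)=0$ gives $e=|a|+|g|-|h|$, and this is the only degree of $\Sym(V^{\oplus d})$ that can contribute to $N_d(a,g,h)$.

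ii) The weight $\sigma=-\langle\cdot,\beta''\rangle$ has $\sigma(x)=-\beta''(x)+\sum_{x\to y}\beta''(y)$. Therefore
\[
\sigma(\va_1)=2(r-v)+d\epsilon'',\qquad\sigma(\vg_1)=n-u,\qquad\sigma(\omega)=-\epsilon''.
\]
Its other nonzero values are $\sigma(\va_{j+1})=1$ for $j\notin\cJ$, $\sigma(\vg_{k+1})=1$ for $k\notin\cK$, and $\sigma(\vh_i)=-1$ for $i\notin\cI$. So $a,g,h$ are nondecreasing and nonnegative, and $a_\cJ,g_\cK,h_\cI$ are the three sequences in the statement. Finally, $e=\epsilon\epsilon''=0$ in \eqref{eq.mult}.
\end{pf}

\begin{lem}\label{lem.schur}
Let $\beta',\beta''$ be as in Lemma \ref{lem.dict}-ii).
\begin{description}
\item[\rm i)] If $\epsilon=0$, then $\beta'$ is a Schur root if and only if $(u,v)$ is simple. If $\epsilon=1$, it is a Schur root if and only if $u>0$ or $v=0$. In particular, $\beta$ is a Schur root.
\item[\rm ii)] $\langle\beta',\beta''\rangle+\langle\beta'',\beta'\rangle\le0$.
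\end{description}
\end{lem}
\begin{pf}
An arm with dimensions $b_1,b_2,\dots$ that fall to zero in steps of size $0$ or $1$ contributes $\frac12\big(b_1^2+\sum_j(b_j-b_{j+1})^2\big)=\frac12b_1(b_1+1)$ to $\langle\beta',\beta'\rangle$. The three joining arrows contribute $-uv-(u+v)^2$. Hence
\begin{equation}\label{eq.q}
\langle\beta',\beta'\rangle=u+v-2uv+\epsilon(1-du).
\end{equation}
Apply this to $\beta$, $\beta'$ and $\beta''$. The sum in ii) is then $-2u(r-v)-2v(n-u)-d\big(\epsilon(n-u)+\epsilon''u\big)\le0$.

In the cases excluded in i), either $\beta'=0$ or \eqref{eq.q} is at least $2$. In the other cases we construct a representation whose endomorphisms are scalar. Let $V,W$ have bases $e_1,\dots,e_u$ and $f_1,\dots,f_v$. Take $U=V\oplus W$ with the two inclusions, and the zero map $V\to W$. On the first two arms place the complete flags defined by these bases, repeating terms as $\beta'$ requires. On the third arm place the quotients of $U$ by the terms of a complete flag to be chosen. An endomorphism is determined by its components on $V$, $W$ and $V_\omega$, and it preserves the three flags.

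If $uv>0$, put $e_0=\sum e_j+\sum f_k$ and take the flag of the ordered basis $e_0,e_u,\dots,e_2,f_v,\dots,f_2,e_1$. Its intersections with $V$ and with $W$ are the flags opposite to the given ones. So an endomorphism is diagonal on $V\oplus W$. It has $e_0$ as an eigenvector, so it is scalar there. If $\epsilon=1$, choose a nonzero map $V\to V_\omega$; this forces the same scalar on $V_\omega$.

If $v=0$, $u>0$ and $\epsilon=1$, take the opposite flag on $U=V$, and a map $V\to V_\omega=\mathbb C$ that sends every $e_j$ to $1$. Again endomorphisms are diagonal, and then scalar. The remaining cases have $u+v+\epsilon=1$ and are immediate. The claim on $\beta$ follows because $n\ge1$, and because $r\ge1$ if $d=0$.
\end{pf}

\begin{thm}\label{thm.cone}
For nondecreasing $a\in\Z^n$, $g\in\Z^r$, $h\in\Z^{n+r}$, the following are equivalent:
\begin{description}
\item[\rm i)] $N_d(a,g,h)>0$;
\item[\rm ii)] all the inequalities \eqref{eq.up} and \eqref{eq.low} hold;
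\item[\rm iii)] the essential inequalities hold and, if $d=0$, $|h|=|a|+|g|$.
\end{description}
For each essential inequality, there are nondecreasing integer sequences that violate it and satisfy all the other conditions in {\rm iii)}.
\end{thm}
\begin{pf}
All three conditions are invariant under the shift in \eqref{eq.shift}, so we may assume $h_1\ge0$. By \eqref{eq.pair}, on the hyperplane $\sigma(\beta)=0$ each inequality reads $\sigma(\beta')\le0$, where
\begin{equation}\label{eq.assign}
\beta'=\beta(\cJ,\cK,\cI,\epsilon_0)\ \text{ for \eqref{eq.up}},\qquad\beta'=\beta(\cJ-d,\cK,\cI,0)\ \text{ for \eqref{eq.low}}.
\end{equation}
Put $\beta''=\beta-\beta'$. In both cases $\beta'\circ\beta''=w(\cJ,\cK,\cI)$, by Lemma \ref{lem.dict}-ii). For $d=0$ the two vectors in \eqref{eq.assign} coincide, and we regard the inequality as an upper one. With this convention, Lemma \ref{lem.schur}-i) shows that an inequality is essential exactly when $\beta'\circ\beta''=1$ and $\beta',\beta''$ are Schur roots. (For a lower inequality with $d>0$ we have $u<n$, so $\beta''$ is always a Schur root.)

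\smallskip\noindent
i) $\Rightarrow$ ii). By Lemma \ref{lem.dict}-i), $(a,g,h)\in\Sigma(\beta)$. By Theorem \ref{thm.DW}-ii), every $\beta'$ in \eqref{eq.assign} satisfies $\beta'\hookrightarrow\beta$. Now apply Theorem \ref{thm.DW}-i).

\smallskip\noindent
ii) $\Rightarrow$ iii). This follows from the observation after Definition \ref{def.T}.

\smallskip\noindent
iii) $\Rightarrow$ i). Let $\mathcal C$ be the real cone generated by $\Sigma(\beta)$. Its integer points form $\Sigma(\beta)$, by Theorem \ref{thm.DW}-i). So it suffices to show that $(a,g,h)$ satisfies the inequality of every facet $\Phi$ of $\mathcal C$. If $\Phi$ lies in a hyperplane $\sigma(x)=0$ with $x\notin\{\va_1,\vg_1,\omega\}$, that inequality is a monotonicity condition or $h_1\ge0$, and it holds. Suppose that $\Phi$ lies in none of these hyperplanes. Let $\beta=c'\beta'+c''\beta''$ be the decomposition given by Theorem \ref{thm.DW}-iii). We show in three steps that it comes from an essential inequality.

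Step 1. Neither $\beta'$ nor $\beta''$ is supported on a single arm with its first vertex removed. Indeed, on $\mathcal C$ the values of $\sigma$ at those vertices all have the same sign, so $\Phi$ would lie in one of the excluded hyperplanes. Take an indecomposable representation of dimension $\beta'$ or $\beta''$. Its restriction to an arm is a direct sum of interval representations. An interval that misses the first vertex would be a direct summand of the whole representation, hence equal to it, which we have just excluded. So $\beta'$ and $\beta''$ are nonincreasing along each arm. All the successive differences of $\beta$ along the arms, including the final drops to zero, equal $1$, and so does $\beta(\omega)$ if $d>0$. It follows that $c'=c''=1$ and $\beta'=\beta(\cJ,\cK,\cI,\epsilon)$ for some $\cJ,\cK,\cI,\epsilon$. Also $\beta'\hookrightarrow\beta$, and the inequality of $\Phi$ is $\sigma(\beta')\le0$.

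Step 2. Choose an integer point of $\Phi$ with $h_1\ge1$. By \eqref{eq.shift} and Lemma \ref{lem.dict}-i), its shifts by $1$ and by $-1$ both lie in $\Sigma(\beta)$. At these two points $\sigma(\beta')$ takes the values $\pm(\#\cJ+\#\cK-\#\cI)$, and both values are nonpositive. Hence $\#\cI=\#\cJ+\#\cK$.

Step 3. If $\epsilon=\epsilon_0$, then $w(\cJ,\cK,\cI)=\beta'\circ\beta''=1$, and $\Phi$ is given by an essential upper inequality. Otherwise $d>0$ and $\epsilon=0$. For $j\in[n]$ with $j>n-d$ we have $\beta(\va_j)\le d$. So there is a representation of dimension $\beta$ in which the $d$ composite maps from $\va_j$ to $\omega$ have zero common kernel. A subrepresentation that vanishes at $\omega$ must then vanish at $\va_j$. As $\beta'\hookrightarrow\beta$, this shows that $j\notin\cJ$. Hence $\cJ+d\subseteq[n]$ and $w(\cJ+d,\cK,\cI)=\beta'\circ\beta''=1$, and $\Phi$ is given by an essential lower inequality. This proves i).

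\smallskip
For the last claim, take an essential inequality. Since $\beta'\circ\beta''=1$, we have $\langle\beta',\beta''\rangle=0$, and Lemma \ref{lem.schur}-ii) gives $\langle\beta'',\beta'\rangle\le0$. By Theorem \ref{thm.DW}-iii), the inequality defines a facet of $\mathcal C$.

No other essential inequality, and no monotonicity condition, defines the same facet. To see this, use the coordinates $(a,g,-h)$. An upper inequality says that the sum of a certain set of coordinates is nonnegative, and a lower one says that such a sum is nonpositive. The set determines the triple. For essential inequalities it is nonempty, and it is proper if $d=0$. A monotonicity condition, in contrast, has the three distinct coefficients $1,-1,0$. So our linear form is not a positive multiple of any of the others. When $d=0$ this remains true modulo the sum of all coordinates, because only upper inequalities are then essential. A rational point of the hyperplane $\sigma(\beta)=0$ that lies just outside $\mathcal C$, near a relative interior point of the facet, therefore violates only the given inequality. Clearing denominators completes the proof.
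\end{pf}

\section{Rosenbrock's theorem without coprimeness}\label{sec.main}

Two auxiliary results carry Theorem \ref{thm.cone} over to $\FR$. The first replaces prime factorization. It is a form of Shen's criterion \cite{EHS}, and is proved in Appendix \ref{app.shen}. For $x\in(\F\setminus\{0\})^k$ and an integer linear form $\ell(v)=\sum c_iv_i$, write $\ell[x]=\prod x_i^{c_i}$.

\begin{lem}\label{lem.shen}
Let $\mathcal L$ be a finite set of integer linear forms such that $\ell[x]\in\FR$ for all $\ell\in\mathcal L$. Then there are finitely many nonzero $\theta_l\in\FR$ and vectors $v^l\in\Z^k$ such that $x_i\doteq\prod_l\theta_l^{v^l_i}$ for all $i$, and $\ell(v^l)\ge0$ for all $l$ and all $\ell\in\mathcal L$.
\end{lem}

The elements $\theta_l$ need not be pairwise coprime, so they cannot be treated one at a time as primes would be. The second result, proved in Appendix \ref{app.LR}, treats them simultaneously. For a family $x=(x^l)$ of partitions with at most $k$ parts, let $\theta^x$ be the chain of length $k$ with terms $\prod_l\theta_l^{x^l_j}$. The length will always be the size of the matrix concerned.

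\begin{propos}\label{pro.LR}
Let $\theta_l\in\FR$ be finitely many nonzero elements, and let $x^l,y^l,z^l$ be partitions with $c^{z^l}_{x^ly^l}>0$ for every $l$.
\begin{description}
\item[\rm i)] Suppose that all these partitions have at most $k$ parts, and that $X\in\FR^{k\times k}$ has $\inv X=\theta^x$. Then there is $Y\in\FR^{k\times k}$ with $\inv Y=\theta^y$ and $\inv XY=\theta^z$. The same statement holds with $YX$ in place of $XY$.
\item[\rm ii)] Suppose that $x^l,y^l,z^l$ have at most $n,r,n+r$ parts, and that $L\in\FR^{n\times n}$ and $M\in\FR^{r\times r}$ have $\inv L=\theta^x$ and $\inv M=\theta^y$. Then there is $Z\in\FR^{r\times n}$ with $\inv\begin{bsmallmatrix}L&0\\Z&M\end{bsmallmatrix}=\theta^z$.
\end{description}
\end{propos}

We can now prove the main result. For a chain $\alpha$ we write $\alpha_\cJ=\prod_{j\in\cJ}\alpha_j$, an empty product being $1$.

\begin{thm}[Rosenbrock's theorem without coprimeness]\label{thm.main}
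Let $A\in\F^{n\times n}$ be nonsingular, let $G\in\F^{p\times m}$ have rank $r$, and put $\alpha=\inv A$, $\gamma=\inv G$ and $d=p+m-2r$. For a chain $\pi$ of length $n+r$, the following are equivalent.
\begin{description}
\item[\rm i)] There are matrices $B,C,D$ over $\F$ with $G=D-CA^{-1}B$ and $\inv\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}=\pi$.
\item[\rm ii)] For every $(\cJ,\cK,\cI)\in\cT(n,r)$,
\begin{align}
\pi_{\cI^c}&\mid\alpha_{\cJ^c}\,\gamma_{\cK^c},\label{eq.U}\\
\alpha_{\cJ-d}\,\gamma_\cK&\mid\pi_\cI\qquad\text{if }\cJ\subseteq\{d+1,\dots,n\}.\label{eq.L}
\end{align}
\item[\rm iii)] The relations in {\rm ii)} that are essential in the sense of Definition \ref{def.ess} hold and, if $d=0$, $\pi_{[n+r]}\doteq\alpha_{[n]}\gamma_{[r]}$.
\end{description}
The system matrix in {\rm i)} has entries in $\FR$ if and only if $\pi_1\in\FR$. Moreover, no essential relation follows from the other conditions in {\rm iii)}.
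\end{thm}
\begin{pf}
i) $\Rightarrow$ ii). Let $P$ be the system matrix. Assume first that $\FR$ is a discrete valuation ring, and let $a,g,h$ be the sequences of valuations of $\alpha,\gamma,\pi$. The relations are invariant under a common scaling, so we may assume that $a,g,h$ are nonnegative. All the matrices given by Theorem \ref{thm.fact} then have entries in $\FR$. Let $\lambda,\mu,\nu,\kappa,\rho,\xi,\eta$ be the types of the cokernels of $L$, $G_0H'$, $H$, $LH$, $LHF$, $E$, $F$, respectively. The type of $\coker H'$ is also $\nu$. The cokernel of the block triangular matrix has type $h$, and it contains $\coker G_0H'$ with quotient $\coker L$. Apply Theorem \ref{thm.klein} to this extension and to four instances of \eqref{eq.exact}. We obtain \eqref{eq.five}, so $N_d(a,g,h)>0$. Theorem \ref{thm.cone} now gives ii).

For a general $\FR$, fix unimodular matrices that bring $A$, $G$ and $P$ to Smith-McMillan form. Let $S\subseteq\FR$ be the subring generated by the entries of these matrices and of their inverses, by the quotients of consecutive terms of $\alpha,\gamma,\pi$, and by a numerator and a denominator of each entry of $P$. Let $\F_0$ be its field of fractions. Over every discrete valuation ring of $\F_0$ that contains $S$, the chains of $A,G,P$ are still $\alpha,\gamma,\pi$. Hence the quotient of the right side of \eqref{eq.U} or \eqref{eq.L} by the left side lies in all these rings. Since $S$ is Noetherian, its integral closure is a Krull domain \cite[(33.10)]{Nag}, and so it is the intersection of these rings within $\F_0$. The quotient is therefore integral over $S$. As $\FR$ is integrally closed, it lies in $\FR$.

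\smallskip\noindent
ii) $\Rightarrow$ iii). If $d=0$, the equality comes from the empty triple and the full triple.

\smallskip\noindent
iii) $\Rightarrow$ i). Apply Lemma \ref{lem.shen} to $x=(\alpha,\gamma,\pi)$ and to the linear forms that express monotonicity and the conditions in Theorem \ref{thm.cone}-iii), an equality being counted as two inequalities. We get
\[
(\alpha,\gamma,\pi)=(\theta^a,\theta^g,\theta^h),
\]
where each $(a^l,g^l,h^l)$ is a triple of nondecreasing integer sequences with $N_d(a^l,g^l,h^l)>0$. Shifting each triple as in \eqref{eq.shift} multiplies $\alpha,\gamma,\pi$ by a common scalar. So, to prove attainability, we may assume that all exponents are nonnegative.

For each $l$, choose partitions $\lambda^l,\mu^l,\nu^l,\kappa^l,\rho^l,\xi^l,\eta^l$ satisfying \eqref{eq.five}. Put $L=\diag\theta^\lambda$ and $G_0=\diag\theta^g$. Proposition \ref{pro.LR}-i) gives, one after another, matrices $H,F,E\in\FR^{n\times n}$ and $H'\in\FR^{r\times r}$ with
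\begin{align*}
\inv H&=\theta^\nu,&\inv LH&=\theta^\kappa;&\inv F&=\theta^\eta,&\inv LHF&=\theta^\rho;\\
\inv E&=\theta^\xi,&\inv ELHF&=\theta^a;&\inv H'&=\theta^\nu,&\inv G_0H'&=\theta^\mu.
\end{align*}
Proposition \ref{pro.LR}-ii) then gives $Z$ with $\inv\begin{bsmallmatrix}L&0\\Z&G_0H'\end{bsmallmatrix}=\theta^h$. The chains $\theta^\xi$ and $\theta^\eta$ have at most $p-r$ and $m-r$ nonunit terms. By Theorem \ref{thm.fact}, $(\alpha,\gamma,\pi)$ is attained by some $\widetilde P$, with state block $\widetilde A$ and transfer matrix $\widetilde G$.

Finally, $A=U_1\widetilde AV_1$ and $G=U_2\widetilde GV_2$ for some unimodular $U_i,V_i$. The matrix $(U_1\oplus U_2)\widetilde P(V_1\oplus V_2)$ has state block $A$, transfer matrix $G$ and chain $\pi$.

\smallskip
The claim on integrality was noted in Section \ref{sec.back}. For the last claim, take a nonzero nonunit $t\in\FR$, and use the chains of powers of $t$ whose exponents are given by the last claim of Theorem \ref{thm.cone}.
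\end{pf}

The theorem can be read in both directions, like Rosenbrock's. Given $G$, it lists the possible pairs of forms of $A$ and $P$. Given the forms of $A$ and $P$, it lists the possible forms of $G$. Note that, for fixed $n$ and $r$, the answer depends on $p$ and $m$ only through $p+m$.

\begin{ex}\label{ex.basic}
The simplest relations are the following.
\begin{description}
\item[\rm a)] If $v=0$, then $w>0$ exactly when $\cI=\cJ+2r$. If $u=0$, then $w>0$ exactly when $\cI=\cK+n$. In particular, \eqref{eq.L} contains $\alpha_{j-d}\mid\pi_{j+2r}$ for $d<j\le n-r$, and $\gamma_k\mid\pi_{n+k}$ for $k\in[r]$.
\item[\rm b)] Take $\cJ^c=\cI^c=\{j\}$ and $\cK^c=\emptyset$. With $\dim V=u$ and $\dim W=v$, the number $w$ is the multiplicity of $\Lambda^{n-j}V\otimes\det W$ in $\Lambda^{n+r-j}(V\oplus W)\otimes\Sym(V\otimes W^*)$, which is $1$. This gives $\pi_j\mid\alpha_j$.
\item[\rm c)] For $k\le\min(n,r)$, take $\cJ^c=\{n+1-k\}$, $\cK^c=\{k\}$ and $\cI^c=\{1,2\}$. After a shift by $-2$, $w$ is the multiplicity of $\Lambda^{k-1}V\otimes\Lambda^{k-1}W^*$ in $\Sym(V\otimes W^*)$, which is $1$. This gives $\pi_1\pi_2\mid\alpha_{n+1-k}\gamma_k$.
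\item[\rm d)] For $n<k\le r$, take $\cJ^c=\emptyset$, $\cK^c=\{k\}$ and $\cI^c=\{k-n\}$. After a shift by $-1$, $w$ is the multiplicity of $\det V\otimes\Lambda^{k-1}W^*$ in $\Lambda^{k-n-1}(V\oplus W)^*\otimes\Sym(V\otimes W^*)$. It is positive because of the summand $\Lambda^{k-n-1}W^*\otimes\Lambda^nV\otimes\Lambda^nW^*$. This gives $\pi_{k-n}\mid\gamma_k$.
\end{description}
For $r=0$ the essential relations are $\pi_j\mid\alpha_j$ and $\alpha_j\mid\pi_{j+p+m}$, that is, the interlacing relations of \cite{Sa,Tho}.
\end{ex}

\begin{ex}\label{ex.22}
Let $n=p=m=r=2$. For $u=v=1$, formula \eqref{eq.N0} gives three triples in $\cT(2,2)$. The triples $(\{1\},\{2\},\{3,4\})$ and $(\{2\},\{1\},\{3,4\})$ have $w=1$, and $(\{1\},\{1\},\{2,4\})$ has $w=2$. The complete and irredundant answer is $\pi_1\pi_2\pi_3\pi_4\doteq\alpha_1\alpha_2\gamma_1\gamma_2$ together with
\[
\pi_1\mid\alpha_1,\quad\pi_2\mid\alpha_2,\quad\gamma_1\mid\pi_3,\quad\gamma_2\mid\pi_4,\quad\pi_1\pi_2\mid\alpha_2\gamma_1,\quad\pi_1\pi_2\mid\alpha_1\gamma_2 .
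\]
For a nonzero nonunit $t$, consider $\alpha=(t^2,t^2)$, $\gamma=(t^{-2},t)$ and $\pi=(1,t,t,t)$. These chains satisfy the interlacing relations and all the conclusions of \cite[Theorems 4.7 and 4.10]{DNZ}. They are not attainable, because $\pi_1\pi_2=t$ does not divide $\alpha_2\gamma_1=1$.
\end{ex}

\section{Three corollaries}\label{sec.cor}

The first corollary shows that $\cT(n,r)$ can be generated without computing any Littlewood-Richardson coefficient. Triples with $uv=0$ are described in Example \ref{ex.basic}-a), and the full triple always belongs to $\cT(n,r)$. The remaining ones are found recursively.

\begin{corol}\label{cor.horn}
Let $\cJ\subseteq[n]$, $\cK\subseteq[r]$, $\cI\subseteq[n+r]$ have cardinalities $u,v,u+v$, with $uv>0$ and $u+v<n+r$. Put $a=\cJ^\natural+2(r-v)$, $g=\cK^\natural+(n-u)$ and $h=\cI^\natural$. Then $(\cJ,\cK,\cI)\in\cT(n,r)$ if and only if $|a|+|g|=|h|$ and
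\[
|a_{\cJ'}|+|g_{\cK'}|\le|h_{\cI'}|\qquad\text{for all }(\cJ',\cK',\cI')\in\cT(u,v).
\]
\end{corol}
\begin{pf}
Apply Theorem \ref{thm.cone} with $(u,v,0)$ in place of $(n,r,d)$.
\end{pf}

The second corollary recovers \cite[Theorem 3.5]{DNZ} as a case in which the relations have a single solution.

\begin{corol}\label{cor.ros}
Let $P$ in \eqref{eq.P} have entries in $\FR$, and write $\gamma_k=\varepsilon_k/\psi_k$ in lowest terms. If $\det A\doteq\psi_1\cdots\psi_r$, then the nontrivial invariant factors of $A$ are the nonunits among the $\psi_k$, and $\inv P=(1,\dots,1,\varepsilon_1,\dots,\varepsilon_r)$. The hypothesis on $\det A$ holds whenever $P$ is irreducible.
\end{corol}
\begin{pf}
All the $\pi_i$ lie in $\FR$. So Example \ref{ex.basic}-c) and d) give $\psi_k\mid\alpha_{n+1-k}$ for $k\le\min(n,r)$, and $\psi_k\doteq1$ for $k>n$. Comparing products proves the claim on $A$. Example \ref{ex.basic}-a) gives $\varepsilon_k\mid\pi_{n+k}$. Relation \eqref{eq.U} for the empty triple gives $\pi_1\cdots\pi_{n+r}\mid\varepsilon_1\cdots\varepsilon_r$. This proves the claim on $P$.

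Now let $P$ be irreducible. Modulo any maximal ideal, its first $n$ rows are independent, and so are its first $n$ columns. Extend them to a basis of rows and a basis of columns. The submatrix in which the two bases meet is nonsingular. Hence the minors of $P$ that contain $A$ generate the ideal $\FR$. These minors are the products of $\det A$ with the minors of $G$ of all orders, including the empty minor $1$. The fractional ideal generated by the latter is invariant under unimodular equivalence, so it equals $\prod_k(\FR+\gamma_k\FR)=(\psi_1\cdots\psi_r)^{-1}\FR$. Therefore $\det A\doteq\psi_1\cdots\psi_r$.
\end{pf}

The third corollary concerns state-space realizations. It shows that requiring $P$ to be a pencil imposes no further condition.

\begin{corol}\label{cor.state}
Let $\K$ be a field and $\FR=\K[z]$. Let $G\in\K(z)^{p\times m}$ be proper of rank $r$, let $A_0\in\K^{n\times n}$, and let $\pi$ be a chain of $n+r$ polynomials. There are constant matrices $B,C,D$ with
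\[
G=D-C(zI_n-A_0)^{-1}B\qquad\text{and}\qquad\inv\begin{bmatrix}zI_n-A_0&B\\C&D\end{bmatrix}=\pi
\]
if and only if $\alpha=\inv(zI_n-A_0)$, $\gamma=\inv G$ and $\pi$ satisfy Theorem \ref{thm.main}-ii).
\end{corol}
\begin{pf}
Only sufficiency needs proof. Theorem \ref{thm.main} gives a polynomial system matrix with state block $A=zI_n-A_0$, transfer matrix $G$ and chain $\pi$. By division, write its off-diagonal blocks as $AB_1+B$ and $C_1A+C$, with $B,C$ constant. Block column and row operations remove $AB_1$ and $C_1A$ without changing $A$, $G$ or $\pi$. The new trailing block is $D=G+CA^{-1}B$. It is both polynomial and proper, so it is constant.
\end{pf}

\section{Conclusions}\label{sec.concl}

We have characterized the Smith-McMillan forms of a system matrix, its state block and its transfer matrix over any elementary divisor domain, with no assumption on coprimeness, rank or integrality. The characterization is a finite list of divisibility relations that depends only on $n$, $r$ and $p+m$. The list can be generated recursively, and its essential part is irredundant. It therefore gives all the information about the invariant fractions of a transfer matrix that can be read from the Smith forms of a system matrix and of its state block, when irreducibility is not known.

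\appendix

\section{Proof of Lemma \ref{lem.shen}}\label{app.shen}

Writing each $x_i$ as a fraction gives a decomposition $x_i\doteq\prod_l\theta_l^{v^l_i}$ in which every $v^l$ is a coordinate vector or its negative. We impose the forms of $\mathcal L$ one at a time. Every new vector will be zero or a sum of old ones, so the inequalities already imposed are preserved.

Let $\ell$ be the next form, and put $c_l=\ell(v^l)$. Add one more index, with element $\ell[x]\in\FR$, vector $0$ and number $c=-1$. Then
\begin{equation}\label{eq.invariants}
x_i\doteq\prod_l\theta_l^{v^l_i}\ \text{ for all }i,\qquad\prod_l\theta_l^{c_l}\doteq1,\qquad c_l\le\ell(v^l)\ \text{ for all }l.
\end{equation}
It suffices to reach data satisfying \eqref{eq.invariants} in which every $c_l$ is zero.

Suppose that $M=\max_l|c_l|>0$, and choose $q$ with $|c_q|=M$. Let $O$ be the set of indices $l$ with $c_lc_q<0$. The middle relation in \eqref{eq.invariants} gives
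\[
\theta_q^M\ \Big|\ \prod_{l\in O}\theta_l^{|c_l|}\ \Big|\ \Big(\prod_{l\in O}\theta_l\Big)^M .
\]
Since $\FR$ is integrally closed, $\theta_q\mid\prod_{l\in O}\theta_l$. Taking successive greatest common divisors, we write $\theta_q\doteq\prod_{l\in O}\zeta_l$ with $\zeta_l\in\FR$ and $\zeta_l\mid\theta_l$. (If $O$ is empty, $\theta_q$ is a unit.)

Delete the index $q$. For each $l\in O$, replace $\theta_l$ by $\theta_l/\zeta_l$, and add a new index with element $\zeta_l$, vector $v^q+v^l$ and number $c_q+c_l$. The three conditions in \eqref{eq.invariants} still hold. Since $|c_q+c_l|<M$, the number of indices with $|c_l|=M$ has dropped by one. Induction on $M$, and for fixed $M$ on this number, completes the proof.\qed

\section{Proof of Proposition \ref{pro.LR}}\label{app.LR}

The matrices $T_i$ below are a slight variant of those used by Appleby over discrete valuation rings; see \cite{App} and \cite[Section 3]{AW}, and \cite{AS} for an earlier construction. We verify their properties by an argument that does not use valuations.

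\smallskip\noindent
i) It suffices to find one pair $X,Y$ with the three required chains. Indeed, if $X$ is replaced by $UXV$ with $U,V$ unimodular, we replace $Y$ by $V^{-1}Y$. The claim on $YX$ follows by transposition.

In this proof we list partitions in the usual nonincreasing order. Accordingly, let $x_j,y_j,z_j\in\FR$ be the terms of $\theta^x,\theta^y,\theta^z$ in reverse order. For each $l$, choose a Littlewood-Richardson tableau of shape $z^l/x^l$ and content $y^l$, and let $m^l_{ij}$ be the number of entries $i$ in its row $j$. Put
\[
u_{ij}=\prod_l\theta_l^{m^l_{ij}},\qquad z_{ij}=x_j\,u_{1j}\cdots u_{ij},\qquad y_{ij}=u_{i1}\cdots u_{ij}.
\]
Then $z_{0j}=x_j$, $z_{kj}=z_j$, $y_{i0}=1$ and $y_{ik}=y_i$. Column strictness and the lattice word condition give, respectively,
\begin{equation}\label{eq.tab}
z_{i,j+1}\mid z_{i-1,j}\quad(1\le i\le k,\ 1\le j<k),\qquad y_{i+1,j}\mid y_{i,j-1}\quad(1\le i<k,\ 1\le j\le k).
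\end{equation}
Let $S$ be the $k\times k$ matrix with ones on the first superdiagonal and zeros elsewhere. Define
\[
X=\diag(x_1,\dots,x_k),\qquad T_i=\diag(u_{i1},\dots,u_{ik})+S,\qquad Y_i=T_i\cdots T_k,\qquad Y=Y_1,
\]
and put $Y_{k+1}=I_k$.

Let $\Delta_i=\diag(z_{i1},\dots,z_{ik})$. The matrix $\Delta_{i-1}T_i\Delta_i^{-1}$ is upper bidiagonal, with ones on the diagonal and the elements $z_{i-1,j}/z_{i,j+1}$ above it. By \eqref{eq.tab} it is unimodular. The product of these matrices for $i=1,\dots,k$ is $XY\Delta_k^{-1}$, so $\inv XY=\theta^z$.

It remains to find $\inv Y$. Let $\Lambda_i=\diag(y_{i1},\dots,y_{ik})$, $\Lambda_i'=\diag(y_{i0},\dots,y_{i,k-1})$ and $\Omega=(I_k+S)^{-1}$, which is unimodular. Then $T_i=\Lambda_i(I_k+S)(\Lambda_i')^{-1}$, and hence
\[
y_iY_i^{-1}=\Lambda_k'\,\Omega\,(\Lambda_k^{-1}\Lambda_{k-1}')\,\Omega\cdots\Omega\,(\Lambda_{i+1}^{-1}\Lambda_i')\,\Omega\,(y_i\Lambda_i^{-1}).
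\]
Every factor has entries in $\FR$, by \eqref{eq.tab} and because $y_{ij}\mid y_i$. So $y_i$ annihilates $\coker Y_i$. On the other hand, $T_i$ has determinant $y_i$ and a minor of order $k-1$ equal to $1$, so $\coker T_i\cong\FR/y_i\FR$. By \eqref{eq.exact},
\[
0\to\coker Y_{i+1}\to\coker Y_i\to\FR/y_i\FR\to0
\]
is exact. It is a sequence of $\FR/y_i\FR$-modules whose last term is free, so it splits. Therefore $\coker Y\cong\bigoplus_i\FR/y_i\FR$, that is, $\inv Y=\theta^y$.

\smallskip\noindent
ii) Apply i) with $k=n+r$. By \eqref{eq.exact}, the module $\mathcal M=\coker\diag\theta^z$ has a submodule isomorphic to $\coker M$ with quotient isomorphic to $\coker L$. Generate $\mathcal M$ by lifts of the $n$ standard generators of $\coker L$, followed by the $r$ standard generators of $\coker M$. Each column of $L$, evaluated on the lifts, gives an element of the submodule. So there is $Z\in\FR^{r\times n}$ such that the columns of $\begin{bsmallmatrix}L\\Z\end{bsmallmatrix}$ are relations among the generators.

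The first $n$ coordinates of any relation lie in $L\FR^n$. After subtracting a combination of these columns, we are left with a relation in $0\oplus M\FR^r$. Hence $\mathcal M\cong\coker\begin{bsmallmatrix}L&0\\Z&M\end{bsmallmatrix}$, as required.\qed

\begin{thebibliography}{99}\small

\bibitem{App} G. D. Appleby, A simple approach to matrix realizations for Littlewood-Richardson sequences, \emph{Linear Algebra Appl.} 291 (1999), 1--14.

\bibitem{AW} G. D. Appleby and T. Whitehead, Matrix pairs over discrete valuation rings determine Littlewood-Richardson fillings, arXiv:0710.0652.

\bibitem{AS} O. Azenhas and E. Marques de S\'a, Matrix realizations of Littlewood-Richardson sequences, \emph{Linear Multilinear Algebra} 27 (1990), 229--242.

\bibitem{BVW} V. Baldoni, M. Vergne and M. Walter, Horn conditions for Schubert positions of general quiver subrepresentations, arXiv:1901.07194.

\bibitem{CQ} C. Caldeira and J. F. Queir\'o, Invariant factors of products over elementary divisor domains, \emph{Linear Algebra Appl.} 485 (2015), 345--358.

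\bibitem{Chi} C. Chindris, Quivers, long exact sequences and Horn type inequalities, \emph{J. Algebra} 320 (2008), 128--157.

\bibitem{Cop} W. A. Coppel, Matrices of rational functions, \emph{Bull. Austral. Math. Soc.} 11 (1974), 89--113.

\bibitem{DW00} H. Derksen and J. Weyman, Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients, \emph{J. Amer. Math. Soc.} 13 (2000), 467--479.

\bibitem{DW11} H. Derksen and J. Weyman, The combinatorics of quiver representations, \emph{Ann. Inst. Fourier} 61 (2011), 1061--1131; arXiv:math/0608288.

\bibitem{DNZ} F. Dopico, V. Noferini and I. Zaballa, Rosenbrock's theorem on system matrices over elementary divisor domains, arXiv:2406.18218.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, Dimension groups and their affine representations, \emph{Amer. J. Math.} 102 (1980), 385--407.

\bibitem{Ful} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, \emph{Bull. Amer. Math. Soc.} 37 (2000), 209--249.

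\bibitem{Kle} T. Klein, The multiplication of Schur-functions and extensions of $p$-modules, \emph{J. London Math. Soc.} 43 (1968), 280--284.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, The honeycomb model of $\GL_n(\mathbb C)$ tensor products II: Puzzles determine facets of the Littlewood-Richardson cone, \emph{J. Amer. Math. Soc.} 17 (2004), 19--48.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Sa} E. Marques de S\'a, Imbedding conditions for $\lambda$-matrices, \emph{Linear Algebra Appl.} 24 (1979), 33--50.

\bibitem{Nag} M. Nagata, \emph{Local Rings}, Interscience, New York, 1962.

\bibitem{Ros} H. H. Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, London, 1970.

\bibitem{Sch} A. Schofield, General representations of quivers, \emph{Proc. London Math. Soc.} (3) 65 (1992), 46--64.

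\bibitem{Tho} R. C. Thompson, Interlacing inequalities for invariant factors, \emph{Linear Algebra Appl.} 24 (1979), 1--31.

\end{thebibliography}
\end{document}
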